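\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\def\af{\mathfrak{a}}
\def\gf{\mathfrak{g}}
\def\hf{\mathfrak{h}}
\def\lf{\mathfrak{l}}
\def\mf{\mathfrak{m}}
\def\nf{\mathfrak{n}}
\def\pf{\mathfrak{p}}
\def\qf{\mathfrak{q}}
\def\sfr{\mathfrak{s}}

\title[Integrability by averaging]
{Averaging and integrability of matrix coefficients on a wavefront
real spherical space}
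\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Knop, Kr\"otz, Sayag and
Schlichtkrull that a wavefront real spherical space $G/H$ with $H$
reductive has property (I). We use integration by parts to dominate
generalized matrix coefficients by averages of ordinary ones. We obtain
the same exponent of integrability as on the group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an algebraic real reductive group and $Z=G/H$ a real
spherical space. A unitary representation $(\pi,\Hc)$ of $G$ has matrix
coefficients of two kinds. The \emph{ordinary} ones are
$$m_{v,w}(g):=\langle\pi(g^{-1})v,w\rangle\qquad(v,w\in\Hc),$$
and the \emph{generalized} ones are
$$m_{v,\eta}(g):=\eta(\pi(g^{-1})v)
\qquad(v\in\Hc^\infty,\ \eta\in\Hc^{-\infty}).$$
Here $\Hc^{-\infty}$ is the continuous dual of the space $\Hc^\infty$ of
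smooth vectors. If $H_\eta$ denotes the stabilizer of $\eta$ in $G$, then
$m_{v,\eta}$ is a function on $Z_\eta:=G/H_\eta$.

Following \cite{KKSS2}, the space $Z$ has \emph{property (I)} if,
whenever $\pi$ is irreducible and $\eta$ is $H$-fixed,
\begin{enumerate}
\item $Z_\eta$ admits a $G$-invariant measure, and
\item for some $1\le p<\infty$ all the functions $m_{v,\eta}$,
$v\in\Hc^\infty$, lie in $L^p(Z_\eta)$.
\end{enumerate}
Our purpose is to give a simple proof of the main result of
\cite{KKSS2}, in the general form of Theorem 7.6 of that paper. The terms
\emph{wavefront} and \emph{weakly basic} are recalled in Sections
\ref{geometry} and \ref{factorization}.

\begin{theorem}\label{main}
Assume that $Z=G/H$ is wavefront and that $H$ is reductive.
\begin{enumerate}
\item Property {\rm(I)} holds for $Z$.
\item If $V$ is a unitarizable Harish-Chandra module and
$\eta\in(V^{-\infty})^H$, then $Z_\eta$ is a weakly basic factorization
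of $Z$.
\end{enumerate}
\end{theorem}

The proof in \cite{KKSS2} weighs a pointwise bound for $m_{v,\eta}$
against the volume growth of $Z$. The bound comes from the differential
equations of \cite{KSS} and from Casselman's comparison theorem, and the
Casselman--Wallach theorem is used as well. Finer asymptotic information
has since been obtained in \cite{KKS2} and \cite{GKKS}.

None of these tools is needed here. We show that
\begin{equation}\label{idea}
|m_{v,\eta}(g)|\le\int_B\Phi(gh)\,dh
\end{equation}
for $g$ in a set which meets every coset of $H$, where $B\subset H$ is
compact and $\Phi$ is a finite sum of absolute values of ordinary matrix
coefficients. By H\"older's inequality $|m_{v,\eta}(g)|^p$ is then at most
a constant times $\int_H\Phi(gh)^p\,dh$, and the integral of the latter
over $G/H$ is $\int_G\Phi^p$. Thus no volume has to be estimated.

Two published results are taken for granted: the polar decomposition of
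\cite{KKSS}, and the classical $L^p$-integrability of ordinary matrix
coefficients on a semisimple group \cite{C79,C78,CHH}. The first is also
used in \cite{KKSS2}, and so is the $K$-finite case of the second, in the
form of Remark 6.2 there.

The idea of reducing generalized to ordinary matrix coefficients by
means of an open parabolic orbit is not new. It is akin to the
wavefront lemma of Eskin and McMullen \cite{EM}, and over $p$-adic fields
it appears in \cite{KT1,La,SV}. The closest precedent known to us is due
to Beuzart-Plessis \cite{BP}, who estimates real Gan--Gross--Prasad and
Whittaker functionals in this way, with a parametrix for an elliptic
operator on the parabolic subgroup. In \eqref{idea} we average over $H$
alone. This requires no elliptic theory, and the average is exactly what
is needed to pass from $G/H$ to $G$.

\section{Wavefront real spherical spaces}\label{geometry}

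The Lie algebra of a group is denoted by the corresponding Gothic letter,
and its identity component by a subscript $0$. The group $G$ is an open
subgroup of the real points of a connected reductive algebraic group
$G_\C$. As $G_\C$ is connected, every ideal of $\gf$ is $\Ad(G)$-stable
and the center of $\gf$ is $\Ad(G)$-fixed. The subgroup $H$ is closed,
has finitely many components, and has an algebraic Lie algebra. It is
\emph{reductive} if $\hf$ acts completely reducibly on $\gf$.

\subsection{The polar decomposition}
That $Z$ is real spherical means that $PH$ is open for some minimal
parabolic subgroup $P$. We choose $P=MAN$ as in \cite{KKSS} and write
$A^-=\exp\af^-$, where $\af^-$ is the set of $X\in\af$ with
$\alpha(X)\le0$ for all roots $\alpha$ of $\af$ in $\nf$.

Attached to $\hf$ is a cone $\af_Z^-\subset\af/(\af\cap\hf)$, the
compression cone. The polar decomposition asserts that
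$$Z=\Omega\exp(\af_Z^-)F\cdot z_0\qquad(z_0:=H\in Z),$$
where $\Omega\subset G$ is compact, $F\subset G$ is finite, and each
point of $F\cdot z_0$ is fixed by $\exp(\af\cap\hf)$ and has an open
$P$-orbit. See \cite[Thm.~5.13]{KKSS}, and \cite[Sect.~3.4]{KKS2} for the
version for $G/H_0$, which implies the one for $G/H$.

The space $Z$ is \emph{wavefront} if $\af_Z^-$ is the image of $\af^-$.
This is assumed from now on. With $D:=\Omega A^-F$ and
$\pf_x:=\Ad(x^{-1})\pf$ we then have
\begin{equation}\label{polar}
G=DH\qquad\text{and}\qquad\gf=\pf_x+\hf\quad(x\in F).
\end{equation}
Nothing else about spherical spaces will be used.

\begin{lemma}\label{bounded}
Let $x\in F$ and $u\in\U(\pf_x)$. The elements $\Ad(g)u$ with
$g\in\Omega A^-x$ form a bounded subset of a finite dimensional subspace
of $\U(\gf)$.
\end{lemma}

\begin{proof}
It suffices to treat $u\in\pf_x$. Then $\Ad(x)u\in\pf$. An element
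$a\in A^-$ acts trivially on $\mf+\af$ and by scalars $0<a^\alpha\le1$ on
the root spaces in $\nf$. Finally, $\Omega$ is compact.
\end{proof}

\subsection{Invariant measures}
For a closed subgroup $L<G$ the space $G/L$ has an invariant measure if
and only if $L$ is unimodular. We recall two standard facts about a
closed subgroup $L'$ of a Lie group $L$.
\begin{itemize}
\item[(U1)] If $L$ is unimodular and $L'$ is normal, then $L'$ is
unimodular.
\item[(U2)] If $L'$ is unimodular and $L/L'$ is compact, then $L$ is
unimodular and $L/L'$ has an invariant probability measure.
\end{itemize}
The first holds because the Haar measure of $L/L'$ is $L$-invariant. In
the second case $L/L'$ has a non-zero Radon measure which transforms
under $L$ by the modular character. Its total mass is finite, so the
character is trivial.

\section{Domination of generalized matrix coefficients}\label{domination}

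In this section $(\pi,\Hc)$ is any unitary representation of $G$, and $L$
is a closed subgroup containing $H$, with left Haar measure $dl$. We fix
$\eta\in\Hc^{-\infty}$ on which $L$ acts by a continuous unitary
character $\psi$, that is, $\eta\circ\pi(l^{-1})=\psi(l)\eta$. Then
$|m_{v,\eta}|$ is a function on $G/L$. The case to keep in mind is $L=H$,
$\psi=1$.

For $\phi\in C_c^\infty(L)$ we define an operator on $\Hc^\infty$ by
$$T_\phi v:=\int_L\phi(l)\pi(l^{-1})v\,dl.$$

\begin{lemma}\label{parts}
Let $\qf$ be a subalgebra with $\gf=\qf+\lf$. There are finitely many
$\phi_j\in C_c^\infty(L)$, $u_j\in\U(\qf)$ and $w_j\in\Hc$ such that
$$\eta(v)=\sum_j\langle T_{\phi_j}\pi(u_j)v,w_j\rangle
\qquad(v\in\Hc^\infty).$$
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the span of the operators $T_\phi\pi(u)$ with
$\phi\in C_c^\infty(L)$ and $u\in\U(\qf)$. We claim that
$\pi(X)\mathcal T\subset\mathcal T$ for $X\in\gf$. Choose a basis $(X_i)$
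of $\gf$ inside $\qf\cup\lf$ and write $\Ad(l)X=\sum_if_i(l)X_i$ with
$f_i\in C^\infty(L)$. Then
$$\pi(X)T_\phi\pi(u)=\sum_iT_{f_i\phi}\,\pi(X_i)\pi(u).$$
The terms with $X_i\in\qf$ lie in $\mathcal T$. So do the others, since
for $Y\in\lf$ and $f\in C_c^\infty(L)$ the left invariance of $dl$ gives
$$T_f\,\pi(Y)=T_{f'},\qquad
f'(l):=\tfrac{d}{dt}\big|_{t=0}f(\exp(tY)l).$$
This proves the claim.

As $\eta$ is continuous, there are $y_1,\dots,y_r\in\U(\gf)$ with
$|\eta(v)|^2\le\sum_k\|\pi(y_k)v\|^2$. Hence
$(\pi(y_k)v)_k\mapsto\eta(v)$ is a well defined bounded functional on a
subspace of $\Hc^r$, and the Riesz representation theorem yields
$\xi_k\in\Hc$ with $\eta(v)=\sum_k\langle\pi(y_k)v,\xi_k\rangle$. Choose
$\phi$ with $\int_L\phi\psi\,dl=1$. Then
$$\eta(v)=\eta(T_\phi v)=\sum_k\langle\pi(y_k)T_\phi v,\xi_k\rangle,$$
and $\pi(y_k)T_\phi\in\mathcal T$ by the claim.
\end{proof}

\begin{rmk}
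For $L=G$ and $\qf=0$ the claim is G\aa rding's classical computation.
Splitting a derivative into a part in $\hf$ and a part in a minimal
parabolic subalgebra is also a step in the proof of
\cite[Thm.~3.2]{KSS}.
\end{rmk}

\begin{prop}\label{dominate}
For every $v\in\Hc^\infty$ there exist a compact set $B\subset L$ and a
finite sum $\Phi$ of absolute values of ordinary matrix coefficients of
$\pi$ such that
\begin{equation}\label{key}
|m_{v,\eta}(g)|\le\int_B\Phi(gl)\,dl\qquad(g\in D).
\end{equation}
\end{prop}

\begin{proof}
As $F$ is finite, we may fix $x\in F$ and assume $g\in\Omega A^-x$. By
\eqref{polar}, Lemma \ref{parts} applies with $\qf=\pf_x$. Evaluating at
$\pi(g^{-1})v$ we find
$$m_{v,\eta}(g)=\sum_j\int_L\phi_j(l)\,
\big\langle\pi((gl)^{-1})\,\pi(\Ad(g)u_j)v,\,w_j\big\rangle\,dl.$$
By Lemma \ref{bounded} the vectors $\pi(\Ad(g)u_j)v$ are linear
combinations of fixed vectors $v_1,\dots,v_s$, with coefficients bounded
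independently of $g$. Take for $B$ the union of the supports of the
$\phi_j$, and for $\Phi$ a large multiple of $\sum_{i,j}|m_{v_i,w_j}|$.
\end{proof}

\begin{cor}\label{transfer}
Let $S$ be a closed normal subgroup of $G$ which acts on $\Hc$ by
scalars, and let $1\le p<\infty$. Assume that $|m_{v,w}|\in L^p(G/S)$ for
all $v,w\in\Hc$. Then the following hold for every $v\in\Hc^\infty$.
\begin{enumerate}
\item The set $\{g\in D\mid|m_{v,\eta}(g)|\ge1\}$ has relatively compact
image in $G/S$.
\item If $L$ is unimodular and contains $S$, then
$|m_{v,\eta}|\in L^p(G/L)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The function $\Phi$ on $G/S$ is uniformly continuous and in $L^p$,
hence it vanishes at infinity. As $B$ is compact, so does the right side
of \eqref{key}.

(2) The measure of $B$ along each coset of $S$ is at most
$\vol_S(S\cap B^{-1}B)$. Therefore \eqref{key} and H\"older's inequality
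give constants $c_1,c_2$ with
$$|m_{v,\eta}(g)|^p\le c_1\int_B\Phi(gl)^p\,dl
\le c_2\int_{L/S}\Phi(gl)^p\,d(lS)\qquad(g\in D).$$
The two outer terms depend only on $gL$. Since $DL=G$, the inequality
between them holds for all $g\in G$. Integration over $G/L$ yields
\[
\int_{G/L}|m_{v,\eta}|^p\le c_2\int_{G/S}\Phi^p<\infty.\qedhere
\]
\end{proof}

\section{Property (I)}

From now on $H$ is reductive. It remains to choose the groups $S$ and $L$
in Corollary \ref{transfer}.

\subsection{Ordinary matrix coefficients}
By the \emph{simple factors} of $G$ we mean the connected normal
subgroups attached to the simple ideals of $\gf$. For a unitary
representation $\pi$ let $G_\pi$ be the product of the simple factors
which act trivially. Let $S_\pi$ be the product of $G_\pi$ and the
identity component of the center of $G$. Both groups are closed,
connected and normal.

We quote two classical results. In both, $G'$ is a connected semisimple
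Lie group with finite center, $K'$ is a maximal compact subgroup, and
$\sigma$ is a unitary representation of $G'$.
\begin{itemize}
\item[(C1)] If $G'$ is simple and $\sigma$ is irreducible and
non-trivial, then there is $r<\infty$ such that the $K'$-finite matrix
coefficients of $\sigma$ lie in $L^r(G')$. See \cite{C79}; for compact
$G'$ there is nothing to prove.
\item[(C2)] If the matrix coefficients formed from a dense subspace lie
in $L^2(G')$, then all matrix coefficients of $\sigma$ lie in $L^q(G')$
for every $q>2$. This is \cite[Thm.~1]{CHH} together with the
Kunze--Stein phenomenon \cite{C78}.
\end{itemize}
They have the following well known consequence.

\begin{lemma}\label{group}
Let $\pi$ be irreducible. Then $S_\pi$ acts by scalars, and there is
$1\le p<\infty$ such that $|m_{v,w}|\in L^p(G/S_\pi)$ for all
$v,w\in\Hc$.
\end{lemma}

\begin{proof}
The first statement is Schur's lemma. Let $G'$ be the product of the
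simple factors not contained in $G_\pi$. Then $G'S_\pi=G_0$ has finite
index in $G$, and $G'\cap S_\pi$ is finite. Hence $\pi|_{G'}$ is a finite
sum of irreducible representations $\sigma$, and it suffices to prove
integrability over $G'$ for each of these.

The vectors fixed by a simple factor of $G'$ form a proper closed
$G$-invariant subspace of $\Hc$, which must be zero. Thus $\sigma$ is an
outer tensor product of non-trivial irreducible representations of the
simple factors. By (C1) its $K'$-finite coefficients lie in $L^{2k}(G')$
for some integer $k\ge1$. By H\"older's inequality (C2) applies to
$\sigma^{\otimes k}$. The $k$-th power of a coefficient of $\sigma$ is a
coefficient of $\sigma^{\otimes k}$, so any $p>2k$ will do.
\end{proof}

\subsection{Stabilizers and factorizations}\label{factorization}
In the terminology of \cite[Sect.~7.1]{KKSS2}, a \emph{factorization} of
$G/H$ is a space $G/H^\star$ with $H^\star\supset H$ closed and
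unimodular. It is \emph{co-compact} if $H^\star/H$ is compact, and
\emph{basic} if $\hf^\star$ is the sum of $\hf$ and an ideal of $\gf$. A
factorization reached by finitely many steps of these two types is
\emph{weakly basic}.

A unitarizable Harish-Chandra module $V$ belongs to a finite sum
$\pi=\pi_1\oplus\dots\oplus\pi_n$ of irreducible unitary representations,
and $V^\infty=\Hc^\infty$. Let $\eta=\eta_1+\dots+\eta_n$ be $H$-fixed.
Theorem \ref{main} is trivial for $\eta=0$. After discarding summands we
may therefore assume that there are $v_i\in\Hc_i^\infty$ with
$\eta_i(v_i)=1$ for all $i$.

Let $\T\subset\C$ be the unit circle, and put $S:=S_\pi$ and
$$L:=\{g\in G\mid g\cdot\eta_i\in\T\eta_i\text{ for }i=1,\dots,n\}.$$
This is a closed subgroup containing $SH$. It acts on $\eta_i$ by the
continuous character $\psi_i=m_{v_i,\eta_i}|_L$, and
\begin{equation}\label{kernel}
H_\eta=\ker\psi,\qquad\psi:=(\psi_1,\dots,\psi_n)\colon L\to\T^n.
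\end{equation}

The subalgebra $\sfr+\hf$ is algebraic, being a sum of algebraic
subalgebras. It acts on $\sfr$ through $\sfr$, and on the complementary
ideal through $\hf$, hence completely reducibly on $\gf$. It follows that
$SH$ is closed, has finitely many components, and is reductive and
unimodular. The same holds for $G_\pi H$.

\begin{lemma}\label{cocompact}
The space $L/SH$ is compact, and the groups $L$ and $H_\eta$ are
unimodular.
\end{lemma}

\begin{proof}
From $G=DH$ and $H\subset L$ we get $L=(L\cap D)H$. Since
$|m_{v_i,\eta_i}|=1$ on $L$, Lemma \ref{group} and Corollary
\ref{transfer}(1) show that $L\cap D$ has relatively compact image in
each $G/S_{\pi_i}$. The map $G/S\to\prod_iG/S_{\pi_i}$ is proper, because
every simple factor of the semisimple group $G/S$ survives, up to a
finite kernel, in some $G/S_{\pi_i}$. Hence $L\cap D$ has relatively
compact image in $G/S$, and so in the closed subgroup $L/S$. This proves
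that $L/SH$ is compact. Now $L$ is unimodular by (U2), and $H_\eta$ by
(U1) and \eqref{kernel}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Here $n=1$. By Lemma \ref{cocompact} the spaces $Z_\eta$ and $G/L$ have
invariant measures. With $p$ as in Lemma \ref{group}, Corollary
\ref{transfer}(2) gives $|m_{v,\eta}|\in L^p(G/L)$ for all
$v\in\Hc^\infty$. It only remains to see that the fiber $L/H_\eta$ of
$Z_\eta\to G/L$ is compact. The connected group $\psi(S)$ is either $\T$
or trivial. In the first case $L/H_\eta\simeq\T$. In the second
$SH\subset H_\eta$, and Lemma \ref{cocompact} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $H_1:=G_\pi H\subset H_\eta$. It suffices to find a closed unimodular
group $H^\star$ with $H_1\subset H^\star\subset H_\eta$, such that
$\hf^\star=\hf_1$ and $H_\eta/H^\star$ is compact. Indeed, $Z\to
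G/H^\star$ is then basic and $G/H^\star\to Z_\eta$ is co-compact. If $G$
has compact center, then $H^\star=H_1$ will do by Lemma \ref{cocompact}.

In general let $C$ be the center of $L$. We first show that $CH_\eta$ is
open in $L$. As $SH$ is reductive with finitely many components, there is
an $SH$-equivariant projection of $\lf$ onto the $L$-stable subspace
$\hf_\eta$. Averaging its conjugates over $L/SH$, with the measure from
(U2), makes it $L$-equivariant. Its kernel is then isomorphic to
$\lf/\hf_\eta$, on which $L$ acts trivially by \eqref{kernel}. Thus the
kernel lies in the Lie algebra of $C$, as required.

Let $R$ be the closure of $CH_1$. Then $H_1$ is normal in $R$ and $R/H_1$
is abelian. Since $SH\subset R\subset L$, both $R/SH$ and $L/R$ are
compact. In particular $R$ has finitely many components, and it is
unimodular by (U2). The subgroup $H_\eta R$ of $L$ is open, hence closed,
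and so $H_\eta/(H_\eta\cap R)\simeq H_\eta R/R$ is compact.

Finally $(H_\eta\cap R)/H_1$ is a closed subgroup of an abelian Lie group
with finitely many components. It is therefore the product of some
$\R^a\times\Z^b$ with a compact group. Let $H^\star$ be the preimage of
the lattice $\Z^a\times\Z^b$. It has Lie algebra $\hf_1$ and is
co-compact in $H_\eta$. Being closed and normal in $R$, it is unimodular
by (U1).
\end{proof}

\begin{rmk}
Every exponent $p$ for which the conclusion of Lemma \ref{group} holds is
also valid on $Z_\eta$. In particular $p$ can be chosen independently of
$H$ and $\eta$. For tempered $\pi$ one can take any $p>2$, and for $\pi$
square integrable modulo the center one can take $p=2$. For $p$-adic
symmetric spaces the last statement is due to Kato and Takano \cite{KT2}.
\end{rmk}

\end{document}
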